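\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\crapo}{beta}

\title{Fewnomial bounds from the Euler characteristic}
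\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $k$ monomial equations on a smooth $k$-dimensional real subvariety $X$ of an
algebraic torus have at most $(6k)^k2^{\binom k2}|\chi(X)|$ nondegenerate real solutions,
whenever the Euler characteristic $\chi(X)$ of the complex variety is nonzero.
This bound does not involve the exponents, the degree of $X$, or the dimension of the torus.
We use it to determine, for every essential real hyperplane arrangement, the maximal number
of real solutions to a system of master functions up to a factor that depends only on the
dimension: it is the number of chambers.
We also obtain bounds for fewnomial equations on $X$ and for the Betti numbers of real master
function complete intersections.
\end{abstract}
\maketitle

\section*{Introduction}

A very affine manifold is a smooth, irreducible, closed subvariety $X$ of a torus
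$(\C^\times)^N$.
Suppose that $X$ is defined over $\R$ and has dimension $k\geq1$.
A weight $\beta=(b_1,\dotsc,b_N)\in\R^N$ gives the function
\[
  \psi_\beta\ :=\ b_1\log|z_1|+\dotsb+b_N\log|z_N|
\]
on $X(\R)$.
We study systems of the form
\begin{equation}\label{Eq:system}\tag{$*$}
  \psi_{\beta_1}=c_1\,,\quad\dotsc\,,\quad\psi_{\beta_k}=c_k\,,
\end{equation}
where $c_1,\dotsc,c_k\in\R$.
A solution is nondegenerate if the differentials of the $\psi_{\beta_j}$ are linearly
independent there.
For integer weights, a bound for~\eqref{Eq:system} is also a bound for the real solutions on
$X$ of any system in which the monomials $z^{\beta_j}$ are set equal to nonzero real constants.

When $X$ is the complement of a hyperplane arrangement, these monomials are master functions.
The Gale duality of Bihan and Sottile~\cite{BS08} converts $n$ polynomials in $n$ variables
with $n{+}k{+}1$ monomials into a system~\eqref{Eq:system} on the complement of $n{+}k$
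hyperplanes in $\R^k$.
This is how they lowered Khovanskii's fewnomial bound~\cite{Kh91} to
$\frac{e^2+3}{4}2^{\binom k2}n^k$ positive solutions~\cite{BS07}.
There are similar bounds for all real solutions~\cite{BBS}, for Betti numbers~\cite{BS09},
and for hypersurfaces of higher degree in place of hyperplanes~\cite{RSS}.
Recently, Wang and Wang~\cite{WW} replaced $\frac{e^2+3}{4}$ by $\frac32$ for $n\geq2$, and
Bihan~\cite{Bi26a} gave refinements for generic arrangements that take signs into account.
Some systems have $\binom{n+k}{k}$ positive solutions~\cite{Bi26b,WW}, so the order $n^k$ is
correct for fixed $k$, as was first shown in~\cite{BRS}.

These upper bounds all rest on the degrees of auxiliary polynomials.
We show that the number of real solutions is governed by a single topological invariant of
the complex variety $X$.
Set
\[
  \kappa(k)\ :=\ (6k)^k\,2^{\binom k2}\,.
\]

\begin{main}
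Let $X$ be a real very affine manifold of dimension $k$ with $\chi(X)\neq0$.
Then every system~\eqref{Eq:system} has at most $\kappa(k)\,|\chi(X)|$ nondegenerate
solutions in $X(\R)$.
\end{main}

The torus itself shows that the hypothesis on $\chi(X)$ is needed.
The number $|\chi(X)|$ is the maximum likelihood degree of $X$~\cite{Huh}.
Thus the real solutions to $k$ arbitrary equations are bounded in terms of the complex
critical points of one general master function.

The proof passes through the logarithmic canonical ring of $X$.
In Section~1 we bound the volume of this ring by $k^k|\chi(X)|$, using a vanishing theorem.
In Section~2 we show that the Khovanskii--Rolle method can be carried out inside this ring.
The main point is to count the noncompact components of the curves that arise.
The usual count, by a large sphere or by the faces of a polyhedron, depends upon the degree of
$X$ or upon $N$.
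We replace it by a count of zeroes of canonical forms.

Section~3 contains consequences.
The first is that our bound has the right order for \emph{every} essential real arrangement
in $\R^k$.
If there are $r$ chambers, then the maximal number of nondegenerate real solutions to a
system of master functions lies between
\[
  \frac{r}{4^k\,k!}\qquad\mbox{and}\qquad \kappa(k)\,r\,.
\]
This is a real counterpart of the Kouchnirenko theorem for master functions in~\cite{BS08}.
By Gale duality, Crapo's beta invariant of the coefficient matrix takes the place of $n^k$ in
the fewnomial bound.
We also bound the number of solutions to fewnomial equations on $X$, and the Betti numbers of
complete intersections in $X(\R)$, by multiples of $|\chi(X)|$.

We do not remove the factor $2^{\binom k2}$, and our results do not decide whether there is a
singly exponential fewnomial bound.
For generic arrangements the earlier constants are better than ours; see
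Example~\ref{Ex:generic}.

\section{The geometry of logarithmic forms}

We recall the logarithmic forms on a very affine manifold $X$ of dimension $k$, then the volume
of $X$, and then compare the volume to the Euler characteristic.

\subsection{Very affine manifolds}

Fix a smooth projective compactification $\Xbar$ of $X$ whose boundary $D$ is a divisor with
simple normal crossings.
When $X$ is defined over $\R$, we take $\Xbar$ to be defined over $\R$.
Set
\[
  \Omega\ :=\ \Omega^1_{\Xbar}(\log D)\qquad\mbox{and}\qquad L\ :=\ \wedge^k\Omega\,.
\]
Each $\beta=(b_1,\dotsc,b_N)\in\C^N$ gives a section
$\omega_\beta:=\sum_a b_a\,dz_a/z_a$ of $\Omega$.
For real $\beta$ its restriction to $X(\R)$ is $d\psi_\beta$.
These sections span every cotangent space of $X$.
Taking exterior products, we see that the global sections of $L$ have no common zero in $X$.

The following result of Huh~\cite{Huh} extends Varchenko's count of the critical points of a
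master function.

\begin{proposition}\label{P:zeroes}
For general $\beta$, the section $\omega_\beta$ of\/ $\Omega$ has exactly $(-1)^k\chi(X)$
zeroes.
They lie in $X$ and are nondegenerate.
\end{proposition}

\begin{proof}
As $X$ is closed in the torus, some $z_a$ has a zero or a pole along any given component of $D$.
A general $\omega_\beta$ therefore has a nonzero constant residue along each component, and so it
does not vanish at any point of $D$.
It is transverse to the zero section over $X$, because the $\omega_\beta$ generate $\Omega$
there.
The number of zeroes is the degree of $c_k(\Omega)$, which is $(-1)^k\chi(X)$ by the
logarithmic Poincar\'e--Hopf theorem.
\end{proof}

\begin{lemma}\label{L:immersion}
If $\chi(X)\neq0$, then the map from $X$ to projective space given by $H^0(\Xbar,L)$ is an
immersion on a dense Zariski open subset $U$ of $X$.
\end{lemma}

\begin{proof}
Let $x\in X$ be a nondegenerate zero of some $\omega_\beta$.
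Choose weights such that $\omega_{\beta_1},\dotsc,\omega_{\beta_k}$ are a basis of the
cotangent space at $x$, and write $\omega_\beta=\sum_i g_i\,\omega_{\beta_i}$ near $x$.
By Cramer's rule, each $g_i$ is a section of $L$ divided by
$\omega_{\beta_1}\wedge\dotsb\wedge\omega_{\beta_k}$.
Nondegeneracy means that $dg_1,\dotsc,dg_k$ are independent at $x$.
Thus the map is an immersion at $x$, and this is an open condition on the irreducible
variety $X$.
\end{proof}

\subsection{The volume}

The \emph{volume} of $X$ is that of the line bundle $L$,
\[
  \vol(X)\ :=\ \limsup_{m\to\infty}\ \frac{k!}{m^k}\,\dim H^0(\Xbar,L^m)\,.
\]
A line bundle is \emph{big} if its volume is positive.
We refer to~\cite[\S2.2]{Laz} for the basic properties of these notions.
The volume provides a B\'ezout theorem.

\begin{lemma}\label{L:Bezout}
Let $\Gamma_i\in H^0(\Xbar,L^{m_i})$ with $m_i\geq1$ for $i=1,\dotsc,k$.
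Then $\Gamma_1,\dotsc,\Gamma_k$ have at most $m_1\dotsb m_k\vol(X)$ nondegenerate common zeroes
in $X$.
\end{lemma}

\begin{proof}
Let $m:=m_1\dotsb m_k$ and suppose that there are $\nu$ such zeroes.
Each is an isolated common zero of multiplicity $m^{k-1}$ of the sections $\Gamma_i^{m/m_i}$
of $L^m$.
Since $L^m$ has no base points in $X$, a small perturbation shows that $k$ general sections of
$L^m$ have at least $\nu m^{k-1}$ common zeroes in $X$.
Resolve the base locus of $|L^m|$ without changing $X$, and let $M$ be the moving part.
It is globally generated, so
$\nu m^{k-1}\leq(M^k)=\vol(M)\leq m^k\vol(X)$.
\end{proof}

\subsection{Volume and Euler characteristic}

We will use a vanishing theorem of Esnault and Viehweg~\cite[\S6]{EV}.

\begin{proposition}\label{P:EV}
Let $Y$ be a complex projective manifold of dimension $k$ and let $E=\sum_iE_i$ be a divisor with
simple normal crossings whose complement is affine.
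Let $\calN$ be a line bundle with $\calN^m\simeq\calO_Y(\sum_i a_iE_i)$, where $0<a_i<m$ for
all $i$.
Then
\[
  H^q\bigl(Y,\ \Omega^p_Y(\log E)\otimes\calN^{-1}\bigr)\ =\ 0\qquad\mbox{for }p+q\neq k\,.
\]
\end{proposition}

\begin{proposition}\label{P:volume}
For every very affine manifold $X$ of dimension $k$, we have $\vol(X)\leq k^k|\chi(X)|$.
\end{proposition}

This is an inequality of the type of Bogomolov's $c_1^2\leq4c_2$ for surfaces~\cite{Bog}.
When $\chi(X)=0$, it follows from Wei's logarithmic version~\cite{Wei} of the theorem of Popa
and Schnell~\cite{PS} on zeroes of one-forms.
We include a proof, which combines the standard construction of divisors with prescribed
multiple points with the Koszul complex argument of Zhang~\cite{Zh} and of Hacon and
Kov\'acs~\cite{HK}.

\begin{proof}
Let $\omega$ be a form as in Proposition~\ref{P:zeroes}, and let $Z\subset X$ be its set of
$|\chi(X)|$ zeroes.
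Let $\pi\colon\widetilde X\to\Xbar$ be the blow-up of $Z$, with exceptional divisor $F$.
Since the zeroes are nondegenerate, $\omega$ is a nowhere vanishing section of the vector bundle
\[
  \calE\ :=\ \pi^*\Omega\otimes\calO(-F)\,,\qquad\mbox{whose determinant is}\quad
  B\ :=\ \pi^*L\otimes\calO(-kF)\,.
\]
Suppose that $\vol(X)>k^k|\chi(X)|$.
Vanishing to order $km$ along $Z$ imposes at most
\[
  |\chi(X)|\binom{km+k-1}{k}\ =\ k^k|\chi(X)|\,\frac{m^k}{k!}+O(m^{k-1})
\]
conditions on the sections of $L^m$.
Hence $B$ is big.

By Kodaira's lemma and resolution of singularities, there is a birational morphism
$\mu\colon Y\to\widetilde X$ from a projective manifold such that $\mu^*B\sim_\Q A+\Delta$.
Here $A$ is an ample $\Q$-divisor, and $\Delta$ is an effective $\Q$-divisor supported on a
simple normal crossing divisor $E_0$ that contains the inverse image of $D$.
After moving a small positive multiple of $E_0$ from $A$ to $\Delta$, we may assume that each
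component of $E_0$ has a positive coefficient in $\Delta$ which is not an integer.
Write $A\sim_\Q\frac1aH$, where $a\geq2$ and $H$ is a general very ample divisor.
Then $E:=E_0+H$ has simple normal crossings and affine complement, and
Proposition~\ref{P:EV} applies to
\[
  \calN\ :=\ \mu^*B\otimes\calO_Y(-\lfloor\Delta\rfloor)
  \ \sim_\Q\ \tfrac1aH+\Delta-\lfloor\Delta\rfloor\,.
\]

Consider two complexes on $Y$ in degrees $p=0,\dotsc,k$,
\[
  \calK^p\ :=\ \mu^*\bigl(\wedge^p\calE\otimes B^{-1}\bigr)
  \qquad\mbox{and}\qquad
  \calC^p\ :=\ \Omega^p_Y(\log E)\otimes\calN^{-1}\,,
\]
whose differentials are exterior multiplication by $\omega$.
The first is exact, as it is the Koszul complex of a nowhere vanishing section.
Since $F$ and $\lfloor\Delta\rfloor$ are effective, pulling back forms gives a map of complexes
$\calK\to\calC$ which is an isomorphism at the generic point of $Y$.
We obtain a commutative square, whose right column consists of hypercohomology groups,
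\[
 \begin{array}{ccc}
   H^0(Y,\calK^k)&\longrightarrow&\HH^k(Y,\calK)\\[2pt]
   \big\downarrow&&\big\downarrow\\[2pt]
   H^0(Y,\calC^k)&\longrightarrow&\HH^k(Y,\calC)\,.
 \end{array}
\]
The left arrow is injective.
The kernel of the bottom arrow is the image of $\HH^{k-1}$ of the complex
$\calC^0\to\dotsb\to\calC^{k-1}$.
That group vanishes, since $H^q(Y,\calC^p)=0$ for $p+q=k-1$ by Proposition~\ref{P:EV}.
Thus $H^0(Y,\calK^k)$ injects into $\HH^k(Y,\calC)$.
This is impossible, because $\calK^k=\calO_Y$ and $\HH^k(Y,\calK)=0$.
\end{proof}

\section{The algebra of the Khovanskii--Rolle method}

In this section $X$ is defined over $\R$ and $\chi(X)\neq0$.
Let $R_m$ be the space of real global sections of $L^m$.
It spans $H^0(\Xbar,L^m)$, so for $m\geq1$ its elements have no common zero in $X$.
Following Khovanskii~\cite{Kh91}, we will trade the equations of~\eqref{Eq:system} for
algebraic equations one at a time.
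All the new equations will lie in the ring $\bigoplus_mR_m$.

We first need Jacobians of sections.
Given $\sigma_i\in R_{a_i}$ for $i=0,\dotsc,r$, choose a local trivialization of $L$ and set
\[
  [\sigma_0,\dotsc,\sigma_r]\ :=\ \sum_{i=0}^r(-1)^i\,a_i\sigma_i\;
   d\sigma_0\wedge\dotsb\wedge\widehat{d\sigma_i}\wedge\dotsb\wedge d\sigma_r\,.
\]
This is a global section of $\Omega^r_{\Xbar}\otimes L^{a_0+\dotsb+a_r}$.
Indeed, if $\tau$ is the fiber coordinate on the total space of $L^{-1}$, then
$\tau^{a_i}\sigma_i$ is a globally defined function there.
Contracting the exterior product of the differentials of these functions with the Euler field
$\tau\,\partial/\partial\tau$ gives $\tau^{a_0+\dotsb+a_r}[\sigma_0,\dotsc,\sigma_r]$.

Let $s,s'\in R_1$, let $\Gamma=(\Gamma_1,\dotsc,\Gamma_r)$ be a possibly empty list of sections,
and write $d\Gamma$ for $d\Gamma_1\wedge\dotsb\wedge d\Gamma_r$.
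At the common zeroes of the $\Gamma_i$ we have
\begin{equation}\label{Eq:bracket}
  [s,\Gamma]\ =\ s\,d\Gamma\qquad\mbox{and}\qquad
  [s,s',\Gamma]\ =\ (s\,ds'-s'ds)\wedge d\Gamma\,.
\end{equation}

\begin{definition}
Set $m_i:=3\cdot2^{i-1}$, so that $m_{r+1}=m_1+\dotsb+m_r+3$.
For $0\leq j\leq k$, a \emph{system of level $j$} on $X(\R)$ is a system
\begin{equation}\label{Eq:level}
  \psi_{\beta_1}=c_1\,,\ \dotsc\,,\ \psi_{\beta_j}=c_j\,,\qquad
  \Gamma_1\ =\ \dotsb\ =\ \Gamma_{k-j}\ =\ 0\,,
\end{equation}
where $\beta_i\in\R^N$, $c_i\in\R$, and $\Gamma_i\in R_{m_i}$.
\end{definition}

\begin{lemma}\label{L:Rolle}
If a system of level $j\geq1$ has at least $\nu$ nondegenerate solutions, then some system of
level $j{-}1$ has at least $\nu/2$ nondegenerate solutions.
\end{lemma}

\begin{proof}
Put $r:=k-j$ and let $S$ be a set of $\nu$ nondegenerate solutions to~\eqref{Eq:level}.
They persist under small changes of the system, and so we may assume that the weights are
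rational.
Now vary the $c_i$ and the $\Gamma_i$.
As the spaces $R_{m_i}$ have no base points, each point of $S$ is locally a submersive function
of these parameters.
The set $X(\R)\setminus U$ is nowhere dense in $X(\R)$, where $U$ is as in
Lemma~\ref{L:immersion}.
We may therefore assume that $S\subset U$.
By Sard's theorem we may also assume that the $k{-}1$ equations
\[
  \psi_{\beta_1}=c_1\,,\ \dotsc\,,\ \psi_{\beta_{j-1}}=c_{j-1}\,,\qquad
  \Gamma_1\ =\ \dotsb\ =\ \Gamma_r\ =\ 0
\]
have independent differentials at all their solutions.
They then define a smooth semialgebraic curve $C$ that is closed in $(\R^\times)^N$.
Let $C'$ be the union of the components of $C$ that meet $S$, and suppose that exactly $\nu'$
of these are noncompact.

\smallskip
\emph{Step 1: consecutive solutions.}
The function $\psi_{\beta_j}$ is analytic and nonconstant on each component of $C'$.
It has a local extremum on each arc between consecutive points of $S$.
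Thus the restriction of $\omega_{\beta_j}$ to $C'$ changes sign at $\nu-\nu'$ points or more.

\smallskip
\emph{Step 2: noncompact components.}
Choose $s\in R_1$ with no zero in $S$.
It has finitely many zeroes on $C'$.
Choose $s'\in R_1$ that is nonzero at these zeroes and is such that the derivative of $s'/s$
along $C'$ is nonzero at each point of $S$.
This is possible as $S\subset U$.
Then
\[
  \theta\ :=\ d\arctan(s'/s)\ =\ \frac{s\,ds'-s'ds}{s^2+s'^2}
\]
is an analytic one-form on $C'$ with no zero in $S$.
Along each end of $C'$ the semialgebraic function $s'/s$ is eventually monotone, so that
$\int|\theta|<\infty$.

On the other hand, some $\log|z_a|$ is unbounded along any given end, since $C'$ is closed in
$(\R^\times)^N$.
The weights $\alpha$ for which $\psi_\alpha$ is bounded along that end thus form a proper
subspace of $\R^N$.
Choose $\alpha$ outside these finitely many subspaces.
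Then $\int|\omega_\alpha|=\infty$ along each end.

Take $\epsilon>0$ so small that $|\theta|>\epsilon|\omega_\alpha|$ on the tangent line to $C'$
at every point of $S$.
By the two integral estimates, each end contains points arbitrarily far out at which
$|\theta|<\epsilon|\omega_\alpha|$.
The product $(\theta-\epsilon\omega_\alpha)(\theta+\epsilon\omega_\alpha)$ therefore changes
sign at least twice on each noncompact component of $C'$, once on either side of a point
of $S$.
Hence one of its two factors changes sign at $\nu'$ points of $C'$ or more.

\smallskip
\emph{Step 3: the new equation.}
Since $\max\{\nu-\nu',\nu'\}\geq\nu/2$, the two previous steps provide $\lambda\in\{0,1\}$ and
$\gamma\in\R^N$ such that $\eta:=\lambda\theta+\omega_\gamma$ changes sign at $\nu/2$ points of
$C'$ or more.
Define
\[
  \Gamma_{r+1}\ :=\ \omega_{\beta_1}\wedge\dotsb\wedge\omega_{\beta_{j-1}}\wedge
  \Bigl(\lambda\,[s,s',\Gamma]\ +\
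     \omega_\gamma\wedge\bigl(s\,[s,\Gamma]+s'\,[s',\Gamma]\bigr)\Bigr)\,.
\]
This is a logarithmic form of degree $(j{-}1)+(r{+}1)=k$ with values in
$L^{m_1+\dotsb+m_r+2}$, and so it lies in $R_{m_{r+1}}$.
By~\eqref{Eq:bracket}, at points of $C'$ it equals
\[
  (s^2+s'^2)\;\omega_{\beta_1}\wedge\dotsb\wedge\omega_{\beta_{j-1}}\wedge\eta\wedge d\Gamma\,.
\]
The covectors $\omega_{\beta_1},\dotsc,\omega_{\beta_{j-1}},d\Gamma_1,\dotsc,d\Gamma_r$ are a
basis of the conormal space of $C$.
Thus, in a local trivialization, the restriction of $\Gamma_{r+1}$ to $C'$ is a nowhere
vanishing multiple of the restriction of $\eta$, and it changes sign wherever $\eta$ does.

By Sard's theorem, a small general perturbation of $\Gamma_{r+1}$ in $R_{m_{r+1}}$ has only
simple zeroes on $C$, and it has one near each of the chosen sign changes.
These are nondegenerate solutions to a system of level $j{-}1$.
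\end{proof}

The Main Theorem is the case $j=k$ of the following statement.

\begin{theorem}\label{Th:level}
The number of nondegenerate solutions to a system of level $j$ is at most
\[
  2^j\,3^k\,2^{\binom k2}\vol(X)\ \leq\ \kappa(k)\,|\chi(X)|\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Bezout}, a system of level $0$ has at most
$m_1\dotsb m_k\vol(X)=3^k2^{\binom k2}\vol(X)$ nondegenerate solutions.
Apply Lemma~\ref{L:Rolle} $j$ times, and then Proposition~\ref{P:volume}.
\end{proof}

\begin{example}\label{Ex:generic}
Let $X$ be the complement of $n{+}k$ general hyperplanes in $\C^k$.
Then $|\chi(X)|=\binom{n+k-1}{k}$, and as $k^k\leq e^kk!$, our bound is at most
\[
  2^{\binom k2}\bigl(17(n+k)\bigr)^k\,.
\]
For $n\geq k$ this recovers the bounds of~\cite{BS07} and~\cite{BBS} up to a factor that is
exponential in $k$.
\end{example}

\section{Some consequences of the bound}

\subsection{Master functions}

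Let $p_1,\dotsc,p_N$ be nonzero real polynomials of degree at most $1$ on $\C^k$ which,
together with $1$, span all such polynomials.
They define an essential arrangement $\calA$, and they embed its complement $M_\calA$ as a very
affine manifold in $(\C^\times)^N$.
Integer weights $\calB=\{\beta_1,\dotsc,\beta_k\}$ are \emph{primitive} if they are a basis
of a saturated subgroup of $\Z^N$.
Let $\nu(\calA)$ be the maximal number of nondegenerate solutions in $M_\calA(\R)$ to a system
of master functions
\begin{equation}\label{Eq:master}
  p(y)^{\beta_1}=c_1\,,\quad\dotsc\,,\quad p(y)^{\beta_k}=c_k\,,
\end{equation}
over all primitive weights and all constants $c_j\in\R^\times$.

Write $b_i(\calA)$ for the Betti numbers of $M_\calA$ and $r(\calA)$ for the number of
chambers.
Then $r(\calA)=\sum_ib_i(\calA)$, see~\cite{OT}.
The $b_i(\calA)$ count the faces with $i$ elements of a reduced broken circuit complex, all of
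whose maximal faces have $k$ elements~\cite{Bj}.
Hence
\[
  1\ \leq\ b_k(\calA)\ \leq\ r(\calA)\ \leq\ 2^k\,b_k(\calA)\,.
\]

\begin{theorem}[Real Kouchnirenko theorem for master functions]\label{Th:arrangement}
For every essential real arrangement $\calA$ in $\R^k$,
\[
  \frac{b_k(\calA)}{2^k\,k!}\ \leq\ \nu(\calA)\ \leq\ \kappa(k)\,b_k(\calA)\,.
\]
In particular, $\nu(\calA)/r(\calA)$ lies between $1/(4^kk!)$ and $\kappa(k)$.
\end{theorem}

\begin{example}
Suppose that all but $q$ of the $N$ hyperplanes belong to one of two pencils.
Each pencil has at most $2N$ chambers, and each further hyperplane at most doubles the number
of chambers.
Thus $\nu(\calA)\leq 2^{q+2}\kappa(k)N^2$.
For fixed $k$ and $q$, the bounds of~\cite{BBS,BS07} have order $N^k$.
\end{example}

The lower bound needs a combinatorial lemma.
A \emph{flat} of rank $i$ is the set of all indices $a$ such that $p_a$ vanishes on a given
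nonempty intersection of hyperplanes of $\calA$ having codimension $i$.
A \emph{flag} is a chain of flats $\emptyset=F_0\subset F_1\subset\dotsb\subset F_k$ in which
$F_i$ has rank $i$.
Set $n_i:=|F_i\setminus F_{i-1}|$, and call the flag \emph{convex} if
$n_1\leq n_2\leq\dotsb\leq n_k$.

\begin{lemma}\label{L:convex}
There are at least $b_k(\calA)$ convex flags.
\end{lemma}

\begin{proof}
Let $V$ be the space of real functions on the set of flags with the following property.
Whenever $1\leq i<k$ and all the flats except $F_i$ are fixed, the sum of the values over the
possible $F_i$ is zero.
For a fixed $F_k$, these functions are the top-dimensional cycles of the order complex of the
interval $(\emptyset,F_k)$ in the poset of flats.
By Folkman's theorem~\cite{Fo} they form a space whose dimension is the absolute value of the
M\"obius function of this interval.
The sum of these numbers over all $F_k$ is $b_k(\calA)$, see~\cite{OT}.
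Thus $\dim V=b_k(\calA)$.

It suffices to show that a nonzero $f\in V$ is nonzero at some convex flag.
Among the flags where $f$ is nonzero, take one with $\sum_i|F_i|$ minimal, and suppose that
$n_i>n_{i+1}$.
Any other flat $F'$ of rank $i$ between $F_{i-1}$ and $F_{i+1}$ satisfies
$F'\setminus F_{i-1}\subset F_{i+1}\setminus F_i$, so that $|F'|<|F_i|$.
By minimality, $f$ vanishes at the flag obtained by substituting $F'$ for $F_i$.
This contradicts the relation defining $V$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:arrangement}$]
Given finitely many solutions to~\eqref{Eq:master}, let $H$ be a general real hyperplane
avoiding them.
The Betti numbers of $M_\calA\cap H$ are $b_0(\calA),\dotsc,b_{k-1}(\calA)$, and so
$\chi(M_\calA\setminus H)=(-1)^kb_k(\calA)$.
The upper bound is the Main Theorem for $M_\calA\setminus H$.

For the lower bound, fix a nonzero $v\in\R^k$ and let $g_1,\dotsc,g_N$ be independent standard
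Gaussian vectors in $\R^k$.
Write $g(F):=\sum_{a\in F}g_a$.
Call a flag \emph{active} if $g(F_1),\dotsc,g(F_k)$ are a basis of $\R^k$ and
\[
  v\ =\ \rho_1\,g(F_1)+\dotsb+\rho_k\,g(F_k)\qquad\mbox{with all }\rho_i>0\,.
\]
For a given flag, the vectors $h_i:=g(F_i\setminus F_{i-1})/\sqrt{n_i}$ are again independent
standard Gaussian vectors.
Almost surely they are a basis, and $v=\sum_i\tau_ih_i$ with the $|\tau_i|$ distinct and
nonzero.
The distribution of $(\tau_1,\dotsc,\tau_k)$ is invariant under signed permutations, so
$\tau_1>\dotsb>\tau_k>0$ with probability $1/(2^kk!)$.
In that event, if the flag is convex, then the numbers $t_i:=\tau_i/\sqrt{n_i}$ are positive and
strictly decreasing.
The flag is then active, with $\rho_i=t_i-t_{i+1}$ and $t_{k+1}:=0$.
By Lemma~\ref{L:convex}, we may fix $g_1,\dotsc,g_N$ so that the number $Q$ of active flags is
at least $b_k(\calA)/(2^kk!)$.

We claim that for large $T$ the system
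\begin{equation}\label{Eq:deep}
  \sum_{a=1}^N g_a\log|p_a(y)|\ =\ -Tv
\end{equation}
has at least $2^kQ$ nondegenerate real solutions.
Given an active flag, pick $a_i\in F_i\setminus F_{i-1}$.
Then $p_{a_1},\dotsc,p_{a_k}$ are affine coordinates on $\R^k$.
Introduce new coordinates $u\in(\R^\times)^k$ by $p_{a_i}=u_iu_{i+1}\dotsb u_k$.
If $a\in F_i\setminus F_{i-1}$, then $p_a$ is a linear combination of $p_{a_1},\dotsc,p_{a_i}$
that involves $p_{a_i}$.
It is therefore $u_i\dotsb u_k$ times a polynomial in $u$ with nonzero constant term.
If $a\notin F_k$, then $p_a$ is itself such a polynomial.
The left side of~\eqref{Eq:deep} is thus
\[
  \sum_{i=1}^k g(F_i)\log|u_i|\ +\ \Phi(u)\,,
\]
where $\Phi$ is analytic near $u=0$.
For any choice of signs, substitute $u_i=\pm e^{\xi_i-T\rho_i}$.
The system becomes $\sum_i\xi_i\,g(F_i)+\Phi(u)=0$.
As $T\to\infty$, its left side converges in the $C^1$ topology on compact sets of $\xi$ to the
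affine isomorphism $\sum_i\xi_i\,g(F_i)+\Phi(0)$.
This gives a nondegenerate solution for each of the $2^k$ choices of signs.
At these solutions $-\frac1T\log|p_a|$ tends to $\rho_i+\dotsb+\rho_k$ for
$a\in F_i\setminus F_{i-1}$, and to $0$ for $a\notin F_k$.
These limits determine the flag, so different flags give different solutions.
This proves the claim.

The solutions persist when the $g_a$ are replaced by general rational vectors nearby.
The $k$ weights in~\eqref{Eq:deep} then span a rational subspace of dimension $k$.
Taking a basis of its integer points, we rewrite the system as
$|p^{\beta_j}|=c_j$ for $j=1,\dotsc,k$, with primitive weights.
One of the $2^k$ systems $p^{\beta_j}=\pm c_j$ has at least $Q$ nondegenerate solutions.
\end{proof}

\subsection{Polynomial systems}

Let $C=(c_{ia})$ be a real matrix of rank $n$ with $n$ rows and with columns indexed by
$a=0,\dotsc,n{+}k$, where $n,k\geq1$.
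Consider the system
\begin{equation}\label{Eq:poly}
  \sum_{a=0}^{n+k}c_{ia}\,x^{w_a}\ =\ 0\qquad\mbox{for }i=1,\dotsc,n\,,
\end{equation}
with distinct exponents $w_0=0,w_1,\dotsc,w_{n+k}\in\Z^n$.
Its support is \emph{primitive} if the exponents generate $\Z^n$.
Write $\crapo(C)$ for Crapo's beta invariant of the matroid of the columns of $C$.
It is positive exactly when this matroid is connected, and it is unchanged by matroid
duality~\cite{Cr}.

\begin{corollary}\label{C:poly}
Suppose that the matroid of $C$ is connected.
For every primitive support, the system~\eqref{Eq:poly} has at most $\kappa(k)\crapo(C)$
nondegenerate solutions in $(\R^\times)^n$.
For some primitive support and some rescaling of the columns of $C$ by nonzero real numbers, it
has at least $\crapo(C)/(2^kk!)$ such solutions.
\end{corollary}

\begin{proof}
Let $(1,p_1(y),\dotsc,p_{n+k}(y))$ parametrize the vectors in the kernel of $C$ with initial
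coordinate $1$.
By connectedness, no coordinate vanishes identically on this kernel.
The forms $1,p_1,\dotsc,p_{n+k}$ realize the matroid dual to that of $C$, and so the complement
of the resulting arrangement $\calA$ has $|\chi(M_\calA)|=\crapo(C)$.
By Gale duality over $\R$~\cite[\S3]{BS08}, the system~\eqref{Eq:poly} is equivalent to a
system~\eqref{Eq:master}.
The first statement follows from the Main Theorem.

For a general hyperplane $H$ we have
$b_k(\calA)=|\chi(M_\calA)|+|\chi(M_\calA\cap H)|\geq\crapo(C)$.
Take the system~\eqref{Eq:master} constructed in the proof of Theorem~\ref{Th:arrangement}.
Since its weights $\calB$ are primitive, rescaling the $p_a$ by real numbers makes every $c_j$
equal to $1$, and this rescales the columns of $C$.
Let $w_a$ be the image of the $a$th unit vector in $\Z^{n+k}/\Z\calB\simeq\Z^n$.
These vectors generate $\Z^n$, and they are distinct and nonzero because $\Q\calB$ is general.
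The Gale dual system has the required number of solutions.
\end{proof}

\begin{remark}
By Gale duality for positive solutions~\cite{BS07}, the upper bound in Corollary~\ref{C:poly}
also holds for nondegenerate positive solutions when the exponents are arbitrary real vectors.
\end{remark}

The Main Theorem extends from binomials to arbitrary fewnomials.

\begin{corollary}[Khovanskii's theorem on a very affine manifold]\label{C:fewnomial}
Let $X$ be a real very affine manifold of dimension $k$ with $\chi(X)\neq0$.
Let $f_1,\dotsc,f_k$ be real Laurent polynomials that together involve $t{+}1$ monomials.
Then they have at most
\[
  \binom tk\,\kappa(t)\,|\chi(X)|
\]
nondegenerate common zeroes in $X(\R)$.
\end{corollary}

\begin{example}
Let $f_0$ be any real Laurent polynomial in $k{+}1$ variables whose Newton polytope $P$ has
dimension $k{+}1$, and let $f_1,\dotsc,f_k$ involve $t{+}1$ monomials.
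A small general perturbation of $f_0$ with Newton polytope $P$ defines a very affine manifold
$X$ with $|\chi(X)|=(k{+}1)!\,\mbox{volume}(P)$, see~\cite{Kh78}.
Thus the system $f_0=\dotsb=f_k=0$ has at most
\[
  \binom tk\,\kappa(t)\cdot(k{+}1)!\;\mbox{volume}(P)
\]
nondegenerate solutions in $(\R^\times)^{k+1}$, whatever the degrees of the polynomials.
\end{example}

\begin{proof}[Proof of Corollary~$\ref{C:fewnomial}$]
We may assume that there is a nondegenerate zero and that the monomials are
$1,z^{w_1},\dotsc,z^{w_t}$.
Replacing $z^{w_a}$ by a new variable $y_a$ in $f_1,\dotsc,f_k$ defines an affine subspace of
$\C^t$ of dimension $t{-}k$.
Its intersection $M$ with $(\C^\times)^t$ is the complement of an essential arrangement of at
most $t$ hyperplanes, so its top Betti number lies between $1$ and $\binom tk$.
The nondegenerate zeroes of the $f_i$ in $X(\R)$ correspond to the nondegenerate real solutions
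on $X\times M$ of the $t$ monomial equations $y_a^{-1}z^{w_a}=1$.

If $t=k$, then $M$ is a point and we are done.
Otherwise, remove from $M$ a general real hyperplane that avoids these solutions, obtaining
$M'$ with $1\leq|\chi(M')|\leq\binom tk$.
Now apply the Main Theorem to $X\times M'$, which has dimension $t$ and Euler characteristic
$\chi(X)\chi(M')$.
\end{proof}

\subsection{Betti numbers}

Our last application is to complete intersections of any dimension.
As in~\cite{BS09}, we use Morse theory on manifolds with corners.

\begin{corollary}\label{C:Betti}
Let $X$ be a real very affine manifold of dimension $k$ with $\chi(X)\neq0$.
Let $Y\subset X(\R)$ be defined by equations $\psi_{\beta_1}=c_1,\dotsc,\psi_{\beta_l}=c_l$
whose differentials are independent at every point of $Y$.
Then the sum of the Betti numbers of $Y$, over any field, is at most
$2^{k+1}\kappa(k)\,|\chi(X)|$.
\end{corollary}

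\begin{proof}
By Noether normalization in the torus~\cite[\S3.2]{MS}, some $k$ monomials give a finite map
$X\to(\C^\times)^k$.
Let $\phi_1,\dotsc,\phi_k$ be the logarithms of their absolute values and put
$\phi_0:=-\phi_1-\dotsb-\phi_k$.
For general $T=(T_0,\dotsc,T_k)$, the set
\[
  Y_T\ :=\ \{y\in Y\ \mid\ \phi_i(y)\leq T_i\ \mbox{ for }i=0,\dotsc,k\}
\]
is a compact manifold with corners.
These sets exhaust $Y$, so it suffices to prove the bound for each of them.
There are at most $2^{k+1}$ strata in $Y_T$, not necessarily connected, according to which of
the inequalities are equalities.

The differentials of the $\psi_\alpha$ span every cotangent space.
Hence, for general $\alpha$, the function $\psi_\alpha$ is a Morse function on the stratified
space $Y_T$.
The sum of the Betti numbers of $Y_T$ is then at most the total number of critical points of
$\psi_\alpha$ on the strata~\cite{GM,BS09}.

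A nonempty stratum is open in a transverse intersection of $j$ hypersurfaces, where
$l\leq j\leq k$.
Write these as $\psi_{\beta_1}=c_1,\dotsc,\psi_{\beta_j}=c_j$.
Choose $\beta_{j+1},\dotsc,\beta_k$ so that
$s:=\omega_{\beta_1}\wedge\dotsb\wedge\omega_{\beta_k}$ is nonzero at the finitely many critical
points on this stratum.
For $i=1,\dotsc,k{-}j$, let $s_i\in R_1$ be obtained from $s$ by substituting $\omega_\alpha$ for
$\omega_{\beta_{j+i}}$.
Near each critical point, $\psi_{\beta_{j+1}},\dotsc,\psi_{\beta_k}$ are coordinates on the
stratum, and the $s_i/s$ are the partial derivatives of $\psi_\alpha$ in these coordinates.
The critical points are therefore nondegenerate solutions to the system of level $j$ in which
$\Gamma_i:=s_i\,s^{m_i-1}$.
By Theorem~\ref{Th:level} there are at most $\kappa(k)|\chi(X)|$ of them.
\end{proof}

\end{document}
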